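\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}

\title{One Mode at a Time -- Blind Interference Alignment through Erasure Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang, Gou and Jafar that a
transmitter with $M$ antennas and no channel knowledge can deliver
$\frac{MK}{M+K-1}$ degrees of freedom to $K$ receivers, each of which
switches one antenna among $M$ modes. The transmitter sends an array with
$K$ data columns and $M-1$ parity columns, taken from the zigzag codes of
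distributed storage. The rows that a receiver hears in any one mode
determine its entire column, by a single identity. This identity replaces
both the verification of alignment and the separation of signal from
interference, and the degrees of freedom are read off from the width of the
array. The same argument also recovers the original supersymbol length and
rate formula.
\end{abstract}

\section{Introduction}

Interference alignment is usually paid for with channel knowledge. The
schemes that revealed its gains in wireless networks \cite{CJ} fit the
transmitted signals to the values of the channel coefficients, and these
values are hard to deliver to a transmitter. Jafar \cite{Jafar} showed that
it is sometimes enough to know \emph{when} each user's channel changes.
Wang, Gou and Jafar \cite{WGJ} placed these changes under the designer's
control by letting each receiver switch a reconfigurable antenna among
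preset modes. For the multiple input single output (MISO) broadcast channel
(BC) with $M$ transmit antennas, $M$ modes and $K$ users, they achieved
$\frac{MK}{M+K-1}$ degrees of freedom (DoF) with no channel state
information at the transmitter (CSIT).

Their proof is built on the \emph{alignment block}, a set of $M$ slots in
which one vector is repeated while its receiver runs through all modes and
the other receivers hold still. The labor lies in packing these blocks
together. A first part of the supersymbol is assembled from patterns of
periods $M-1,(M-1)^2,\ldots,(M-1)^K$, and its slots are grouped along
arithmetic progressions. Each group is checked separately against its own
user, the earlier users and the later users. A second part is then derived
from the first, and the desired signals are shown to be linearly independent
of the interference. Later work has widened the scope of the result. Yang,
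Jeon and Kim \cite{YJK} treat general antenna configurations. Lu and Jafar
\cite{LJ} treat groupcast messages, again with time indexed in powers of
$M-1$. For two users, Sun and Jafar \cite{SJ} display the scheme on a square
grid. We know of no general proof shorter than the original, and so we ask:
\emph{can the schedule be made so plain that one line verifies it?}

The answer comes from looking at one mode at a time. As long as a receiver
stays in one mode, the channel applies one fixed linear functional to
whatever is sent. Any sum or difference of the vectors sent in those slots
can therefore be formed after reception. It suffices to find an erasure code
in which each user's data can be recovered from the slots of each of its
modes, with all other slots erased.

Such a code already exists in distributed storage. Our array is the zigzag
code of Tamo, Wang and Bruck \cite{TWB}, found in parallel by Cadambe,
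Huang, Jafar and Li \cite{CHJL}, with every coefficient set to $1$ and the
row parity left out. Our decoding identity is their rule for rebuilding a
column. Those works use alignment to repair storage codes. We go in the
other direction and use the rebuilding rule as an antenna switching scheme,
which we have not found in the literature. Recovery from several disjoint
sets is also the defining property of the private information retrieval
codes of \cite{FVY}, and a link between blind alignment and private
retrieval was drawn in \cite{SJ}. We use no theorem from any of these
papers.

The main features of the proof are the following.
\begin{enumerate}
\item The schedule and the signals are given by one rule, which treats all
users and all modes alike.
\item The decoder is explicit. There are no interference subspaces to
compute and no linear independence to establish.
\item There are $K$ data vectors in every $M+K-1$ slots, which gives the
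value $\frac{MK}{M+K-1}$ at once.
\item As in \cite{WGJ}, the supersymbol is finite, the transmit antennas do
not cooperate, and interference is removed without channel knowledge.
\end{enumerate}
The symmetric array is longer than the supersymbol of \cite{WGJ}.
Section~\ref{sec:rates} removes this cost by running the same argument on a
smaller set of slots.

\section{System Model}\label{sec:model}

We use the model of \cite{WGJ}, with the modes labeled by
$\Z_M=\{0,1,\ldots,M-1\}$. A transmitter with $M$ antennas has an
independent message for each of $K$ receivers. In mode $m$, receiver $k$ has
the channel $\bh^{[k]}(m)\in\mathbb{C}^{1\times M}$. In slot $t$ it selects
a mode $m^{[k]}(t)$, according to a public pattern fixed in advance, and
observes
\[
y^{[k]}(t)=\bh^{[k]}\big(m^{[k]}(t)\big)\,\bx(t)+z^{[k]}(t).
\]
The noise samples are independent $\mathcal{CN}(0,1)$, and the input
$\bx(t)\in\mathbb{C}^{M\times 1}$ has average power at most $P$. The
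channels are generic, so the $M\times M$ matrix $\bH^{[k]}$ with rows
$\bh^{[k]}(0),\ldots,\bh^{[k]}(M-1)$ is almost surely invertible. They are
known to the receivers and unknown to the transmitter. They stay constant
over a \emph{supersymbol}, the finite block of slots on which a scheme
operates. They may be drawn once and for all, or fade ergodically from one
supersymbol to the next. A sum rate $R(P)$ achieves $d$ DoF if
$\liminf_{P\to\infty}R(P)/\log P\ge d$.

The only outside result we need is the rate of a point-to-point Gaussian
channel \cite{Telatar}. If the receiver sees $\bH\bu+\mathbf{z}$, where
$\mathbf{z}\sim\mathcal{CN}(\mathbf{0},\bI)$, and knows $\bH$, then random
codebooks with independent $\mathcal{CN}(0,\rho)$ entries achieve
\begin{equation}\label{eqn:mimo}
\log\det\big(\bI+\rho\,\bH\bH^\dagger\big),
\end{equation}
or the expectation of this quantity under fading. For an invertible
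$M\times M$ matrix, \eqref{eqn:mimo} equals $M\log\rho+O(1)$. The channel
thus carries $M$ DoF, and by Fatou's lemma this remains true under fading.

\section{Blind Alignment for $K$ Users and $M$ Antennas}\label{sec:main}

Our goal is the following result.

\begin{theorem}[Wang, Gou and Jafar \cite{WGJ}]\label{thm:dof}
For all $M,K\ge1$, the MISO BC of Section~\ref{sec:model} almost surely
achieves a sum of $\frac{MK}{M+K-1}$ DoF.
\end{theorem}

We state the idea and illustrate it on the smallest case. The complete proof
is Section~\ref{sec:general}, which can be read on its own.

\subsection{The Key to the Proof -- Decoding within One Mode}

Suppose that a data vector $\bu$ is a signed sum of vectors that are all
sent while receiver $k$ is in mode $m$. The same signed sum of its received
samples is then $\bh^{[k]}(m)\bu$ plus noise. If this can be done in every
mode, the receiver obtains $\bH^{[k]}\bu$ plus noise, as though it had $M$
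antennas and were alone in the network.

\subsection{Example: The $2$ User $2\times1$ Channel}

Send the array below row by row, one entry per slot. The vectors
$\bu_a\in\mathbb{C}^2$ are for user 1 and the vectors $\bv_a\in\mathbb{C}^2$
are for user 2. During row $a=a_1a_2$, receiver 1 is in mode $a_1$ and
receiver 2 is in mode $a_2$.
\[
\begin{array}{c|ccc}
a&\text{slot 1}&\text{slot 2}&\text{slot 3}\\ \hline
00&\bu_{00}&\bv_{00}&\bu_{10}+\bv_{01}\\
01&\bu_{01}&\bv_{01}&\bu_{11}+\bv_{00}\\
10&\bu_{10}&\bv_{10}&\bu_{00}+\bv_{11}\\
11&\bu_{11}&\bv_{11}&\bu_{01}+\bv_{10}
\end{array}
\]
In mode 0, receiver 1 hears the top two rows. They contain $\bu_{00}$ and
$\bu_{01}$, and they give $\bu_{10}$ and $\bu_{11}$ after one subtraction
each. The bottom two rows, heard in mode 1, also give all four vectors.
Receiver 2 does the same with rows $\{00,10\}$ and rows $\{01,11\}$. Each
row therefore delivers $4$ DoF in $3$ slots.

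\subsection{The $K$ User $M\times1$ Channel}\label{sec:general}

Let $e_1,\ldots,e_K$ be the unit vectors of $\Z_M^K$.

\medskip
\noindent{\bf Step 1: The array.}
The supersymbol has one row of $M+K-1$ slots for each $a\in\Z_M^K$.
Throughout row $a$, receiver $k$ stays in mode $a_k$. The transmitter sends
$K$ data vectors $\bu^{[1]}(a),\ldots,\bu^{[K]}(a)\in\mathbb{C}^M$, one for
each user, followed by the $M-1$ sums
\[
\bp_s(a)=\sum_{j=1}^K\bu^{[j]}(a+se_j),\qquad s=1,\ldots,M-1.
\]

\noindent{\bf Step 2: Decoding in one mode.}
Fix a user $k$, a row $b$ and a mode $m$. We claim that $\bu^{[k]}(b)$ is a
signed sum of at most $K$ entries from rows that receiver $k$ hears in mode
$m$. If $b_k=m$, it is such an entry itself. Otherwise, put $s=b_k-m$ and
$a=b-se_k$. Then
\begin{equation}\label{eqn:key}
\bu^{[k]}(b)=\bp_s(a)-\sum_{j\ne k}\bu^{[j]}(a+se_j),
\end{equation}
and the rows $a$ and $a+se_j$, $j\neq k$, all have $k$th coordinate $m$.

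\medskip
\noindent{\bf Step 3: The rate.}
By forming the same signed sum of its samples, receiver $k$ obtains
$\bh^{[k]}(m)\bu^{[k]}(b)$ plus Gaussian noise of variance at most $K$.
Different modes use disjoint slots, so these $M$ noise terms are
independent. Together the modes give the interference-free channel
\[
\bH^{[k]}\bu^{[k]}(b)+\text{noise}.
\]
Encode and decode each stream $\bu^{[k]}(b)$ separately across supersymbols,
using independent entries of variance $P/(MK)$. Every slot then has power at
most $P$, and by \eqref{eqn:mimo} every stream carries $M$ DoF. Each row has
$K$ streams and $M+K-1$ slots, so $\frac{MK}{M+K-1}$ DoF are achieved.
\hfill\QED

\medskip
{\it Remark:} The other conclusions of \cite{WGJ} carry over. The
subtraction in \eqref{eqn:key} involves no channel values. Antenna $i$ sends
only sums of $i$th entries, and inverting $\bH^{[k]}$ gives each entry one
DoF, so the scheme also serves the $M\times K$ $X$ channel. For multicast,
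all receivers that want message $k$ follow the pattern of user $k$.

\medskip
{\it Remark:} The physical mechanism is still the one discovered in
\cite{Jafar,WGJ}. The vector $\bu^{[k]}(b)$ occurs once in each of the rows
$b-se_k$, $s\in\Z_M$, and these $M$ slots form an alignment block. What has
disappeared is the work of fitting such blocks together.

\section{Achievable Rates with a Shorter Supersymbol}\label{sec:rates}

The array above occupies $M^K(M+K-1)$ slots. The same argument proves
Theorem~\ref{thm:dof} under exactly the coherence time required in
\cite{WGJ}, and it yields the finite SNR formula of that paper as well. We
take $M\ge2$, since for $M=1$ the array is simply time division.

\begin{theorem}[Wang, Gou and Jafar \cite{WGJ}]\label{thm:rate}
Let $\bG^{[k]}$ be $\bH^{[k]}$ with the rows of modes $1,\ldots,M-1$ divided
by $\sqrt K$. A supersymbol of $(M-1)^{K-1}(M+K-1)$ slots achieves the sum
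rate
\[
R=\frac{1}{M+K-1}\sum_{k=1}^K\mathbb{E}\left[\log\det\left(\bI+
\frac{(M+K-1)P}{M^2K}\,\bG^{[k]}\bG^{[k]\dagger}\right)\right],
\]
where the expectation is omitted if the channels are fixed. In particular,
it achieves $\frac{MK}{M+K-1}$ DoF.
\end{theorem}

\noindent{\it Proof:}
Take one slot for each $a\in\Z_M^K$ with at most one zero coordinate. In
slot $a$, receiver $k$ uses mode $a_k$. If $a_k=0$, the input $\bx(a)$ is a
data vector for user $k$. If $a$ has no zero coordinate, the input is
$\bx(a)=\sum_j\bx(a-a_je_j)$. Each user has $r=(M-1)^{K-1}$ data vectors,
and there are $(M-1)^K+Kr=(M+K-1)r$ slots.

Receiver $k$ hears each of its data vectors $\bx(b)$ directly in mode $0$.
For $m\ne0$, put $a=b+me_k$. Then
\[
\bx(b)=\bx(a)-\sum_{j\ne k}\bx(a-a_je_j),
\]
and all $K$ slots on the right are heard in mode $m$. As in Step 3, the
receiver obtains $\bH^{[k]}\bx(b)$ with independent noise terms, of variance
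$1$ in mode $0$ and variance $K$ in the other modes. Normalizing the noise
turns $\bH^{[k]}$ into $\bG^{[k]}$.

Each data vector occurs in $M$ slots, so entries of variance $\rho$ use
energy $KrM^2\rho$ per supersymbol. The power constraint allows
$\rho=\frac{(M+K-1)P}{M^2K}$, and \eqref{eqn:mimo} gives the stated rate.
\hfill\QED

\medskip
{\it Remark:} Up to the order of the slots and the names of the modes, this
second scheme is the scheme of \cite{WGJ}, and for $K=2$ it is the grid
drawn in \cite{SJ}. Only its description and verification are simplified
here.

\section{Conclusion}

The DoF gain of blind interference alignment follows from a fact about
erasure codes: $M-1$ parity columns can be appended to $K$ data columns so
that each data column is recoverable from each of $M$ disjoint sets of rows.
Assigning one antenna mode to each set turns this fact into a transmission
scheme, and identity \eqref{eqn:key} verifies it. Any other code whose data
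are recovered in this way by linear combinations can be used instead. This
suggests approaching the search for shorter supersymbols as a coding
problem, in which the channel plays no part.

\end{document}
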